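\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\AbSch}{AbSch}
\DeclareMathOperator{\FGps}{Fgps}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\tFr}{\widetilde{\Fr}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Proalg}{\operatorname{Pro-alg}_k}
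\newcommand{\Zp}{\mathbf Z_{(p)}}
\newcommand{\seg}{\mathbin{\#}}

\title{Graded $p$-polar rings and groups of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer proved that over a perfect field of characteristic $p$, the free $p$-adic affine group and the free formal group on a graded commutative algebra are functors of its $p$-polar structure, which remembers only products of $p$ elements of equal degree. We give a short, direct proof. Both free groups are obtained by Cartier duality from one group of units, and in Artin--Hasse coordinates, the positive-degree part of that group involves only polar products. We need neither Dieudonn\'e theory nor any structure theory of group schemes or of $p$-polar algebras. The argument applies to every field of characteristic $p$ and to all abelian affine groups, $p$-adic or not.
\end{abstract}

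\maketitle

\section{Introduction}\label{sec:intro}

The $p$-polar algebras of Bauer \cite{Bau22,Bau25} are what remains of commutative algebras if one may only multiply $p$ elements at a time, all of the same degree. The main theorem of \cite{Bau25} says that this remnant is enough to construct free affine and formal groups, and hence to evaluate such groups. The purpose of this paper is to give an elementary proof of that theorem, under fewer hypotheses.

We fix a field $k$ of characteristic $p>0$. Gradings are indexed by the nonnegative integers, and linear maps preserve degrees. We write $\Alg_k$ for the category of unital, graded-commutative $k$-algebras and $\alg_k$ for its full subcategory of finite-dimensional objects.

\begin{defn}[\cite{Bau25}]
A \emph{graded $p$-polar $k$-algebra} is a graded vector space $P$ with multilinear maps $\mu\colon (P_d)^p\to P_{pd}$ for $d\geq 0$, such that some injective linear map from $P$ to an object of $\Alg_k$ turns $\mu$ into the $p$-fold product. Morphisms are linear maps commuting with $\mu$.
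\end{defn}

These form a category $\Pol_p(k)$, the finite-dimensional ones form a full subcategory $\pol_p(k)$, and there is a forgetful functor $\pol\colon\Alg_k\to\Pol_p(k)$.

An \emph{affine group} is a representable functor $\Alg_k\to\Ab$, and a \emph{formal group} is an ind-representable functor $\alg_k\to\Ab$. Their categories $\AbSch_k$ and $\FGps_k$ are anti-equivalent by Cartier duality $G\mapsto G^*$, which we recall in Section~\ref{sec:free}. As in \cite[\S1]{Bau22}, an affine group $G$ is \emph{$p$-adic} if $G^*$ takes values in $p$-power torsion groups, or equivalently if $G\cong\lim_n G/p^n$. This is the sense in which $G$ is said there to have values in pro-$p$-groups. The $p$-adic groups form a full subcategory $\AbSch_k^p$.

\begin{thm}\label{thm:main}
Let $k$ be any field of characteristic $p$, and let $\mathcal G$ be either $\AbSch_k$ or $\AbSch_k^p$. The forgetful functors $\mathcal G\to\Alg_k^{\op}$ and $\FGps_k\to(\Proalg)^{\op}$ admit left adjoints $\Fr$, and there are functors $\tFr$ for which the triangles
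\[
\begin{tikzcd}
\Alg_k^{\op} \ar[r,"\Fr"] \ar[dr,swap,"\pol"] & \mathcal G\\
& \Pol_p(k)^{\op} \ar[u,swap,"\tFr"]
\end{tikzcd}
\qquad
\begin{tikzcd}
\alg_k^{\op} \ar[r,"\Fr"] \ar[dr,swap,"\pol"] & \FGps_k\\
& \pol_p(k)^{\op} \ar[u,swap,"\tFr"]
\end{tikzcd}
\]
commute up to natural isomorphism.
\end{thm}

For perfect $k$ and $\mathcal G=\AbSch_k^p$, this is \cite[Thm.~1.1]{Bau25}. (We refer to the arXiv version of that paper throughout.) As there, one deduces:

\begin{corollary}\label{cor:points}
Every affine group factors through $\pol\colon \Alg_k\to\Pol_p(k)$, and every formal group factors through $\pol\colon\alg_k\to\pol_p(k)$, naturally in the group. For a $p$-adic affine group, the extended functor takes values in inverse limits of groups killed by powers of $p$.
\end{corollary}

\begin{proof}
For a group $M$, put $\tilde M(P)=\Hom(\tFr(P),M)$. Then $\tilde M(\pol A)\cong M(A)$ by adjunction. If $M$ is $p$-adic, then $\tilde M(P)=\lim_n\Hom(\tFr(P),M/p^n)$.
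\end{proof}

Bauer's proof splits affine groups into odd, unipotent and multiplicative factors, and formal groups dually. The multiplicative and \'etale factors are handled in \cite{Bau22}. For the unipotent and connected factors, he determines the free $p$-polar algebras, constructs Witt and co-Witt vectors of $p$-polar algebras, and applies graded Dieudonn\'e theory.

We work instead with a single group of units. For $A,R\in\Alg_k$, consider the completed Segre product
\[
A\seg R=\prod_{d\geq0}A_d\otimes R_d,\qquad (a\otimes r)(a'\otimes r')=aa'\otimes rr'.
\]
This ring is commutative in the ungraded sense, because interchanging two homogeneous factors produces the same sign twice. For this reason, odd degrees will need no separate treatment. Let
\[
U(A,R)=(A\seg R)^\times .
\]
Thm.~\ref{thm:main} results from the following two statements.

\begin{thm}\label{thm:units}\leavevmode
\begin{enumerate}
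\item For $A\in\Alg_k$, the restriction of $U(A,-)$ to $\alg_k$ is a formal group. The functor sending $A$ to its Cartier dual is left adjoint to the forgetful functor $\AbSch_k\to\Alg_k^{\op}$.
\item The forgetful functor $\FGps_k\to(\Proalg)^{\op}$ has a left adjoint $\Fr$. For $A\in\alg_k$, the functor $U(A,-)$ is an affine group, and $\Fr(A)$ is naturally its Cartier dual.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lemma:extension}
There is a functor $\tilde U\colon\Pol_p(k)\times\Alg_k\to\Ab$ with a natural isomorphism $\tilde U(\pol A,R)\cong U(A,R)$. For every $P$, the restriction of $\tilde U(P,-)$ to $\alg_k$ is a formal group. If $P$ is finite-dimensional, then $\tilde U(P,-)$ is an affine group.
\end{lemma}

The ingredients have a history. Thm.~\ref{thm:units} is formal and in essence known. Free and cofree Hopf algebras were constructed in \cite{Tak71} and \cite{BC19}, and their description by units underlies Cartier's first theorem; see \cite{Wic12}. The coordinates in Section~\ref{sec:artinhasse} are those of the classical decomposition of $1+tR[[t]]$ into groups of Witt vectors \cite[Ch.~V]{Ser59}. It was Bauer who observed that Witt vector addition makes sense in $p$-polar algebras, and he used $p$-typical formal group laws to treat the multiplicative factor in \cite[\S5]{Bau22}. Our Lemma~\ref{lemma:degreezero} is a functorial form of his remark \cite[\S2]{Bau22} that an ungraded unital algebra is determined, up to noncanonical isomorphism, by its polarization. What is new here is to apply these ideas to the Cartier dual of the free group, where they prove the whole theorem.

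\subsection{Outline of the paper}
Section~\ref{sec:polar} contains the two constructions on $p$-polar algebras that we use. We prove Thm.~\ref{thm:units} in Section~\ref{sec:free}, and Lemma~\ref{lemma:extension} and Thm.~\ref{thm:main} in Section~\ref{sec:artinhasse}. Section~\ref{sec:properties} gives examples and compares our functor $\tFr$ with Bauer's.

\section{\texorpdfstring{Graded $p$-polar algebras}{Graded p-polar algebras}}\label{sec:polar}

For $P\in\Pol_p(k)$ and $R\in\Alg_k$, put $(P\seg R)_+=\prod_{d\geq1}P_d\otimes R_d$. It carries multilinear operations $(P_d\otimes R_d)^p\to P_{pd}\otimes R_{pd}$, given by
\[
\mu(a_1\otimes r_1,\dots,a_p\otimes r_p)=\mu(a_1,\dots,a_p)\otimes r_1\cdots r_p .
\]
These are natural in $P$ and $R$. For $P=\pol A$, they are the $p$-fold products in the ring $A\seg R$.

In degree $0$, polarization loses nothing that we need:

\begin{lemma}\label{lemma:degreezero}
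There is a functor $N$ from $\Pol_p(k)$ to ungraded, commutative, not necessarily unital $k$-algebras such that $N(\pol A)\cong A_0$, naturally in $A\in\Alg_k$. If $P$ is finite-dimensional, so is $N(P)$.
\end{lemma}

\begin{proof}
Write $[a]$ for the image of $a\in P_0$ in the algebra
\[
h(P)=\Sym(P_0)\big/\bigl([a_1]\cdots[a_p]-[\mu(a_1,\dots,a_p)] \bigm| a_i\in P_0\bigr),
\]
which is the hull of $P_0$ in the terminology of \cite{Bau25}. Let $N(P)\subseteq h(P)$ be the span of the products $[a_1]\cdots[a_{p-1}]$. The relations turn a product of $2p-2$ generators into a product of $p-1$ generators, so $N(P)$ is closed under multiplication. It is functorial in $P$, and finite-dimensional if $P$ is.

If $P=\pol A$, then $[a]\mapsto a$ defines an algebra map $h(P)\to A_0$, natural in $A$. Let $\pi$ be its restriction to $N(P)$. The linear map $s\colon A_0\to N(P)$, $s(a)=[a][1]^{p-2}$, satisfies $\pi s=\mathrm{id}$. It is surjective because $[a_1]=[a_1][1]^{p-1}$ gives
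\[
[a_1]\cdots[a_{p-1}]=[a_1]\cdots[a_{p-1}][1]\cdot[1]^{p-2}=s(a_1\cdots a_{p-1}).
\]
Hence $\pi$ is an isomorphism.
\end{proof}

\section{Free affine and formal groups}\label{sec:free}

Let $\Coalg_k$ be the category of counital, graded-cocommutative coalgebras and $\Hopf_k$ that of graded Hopf algebras which are commutative and cocommutative. For $R\in\alg_k$, the degreewise dual $R^*$ is an object of $\Coalg_k$; we dualize tensor products without introducing signs. We use two standard facts.

First, a coalgebra is the directed union of its finite-dimensional subcoalgebras \cite[Thm.~2.2.1]{Swe69}. These may be taken to be graded, since a homogeneous element generates a graded subcoalgebra. Consequently, $C\mapsto\Hom_{\Coalg_k}((-)^*,C)$ identifies $\Coalg_k$ with the category $(\Proalg)^{\op}$ of ind-representable functors on $\alg_k$. Second, a set-valued functor on an essentially small category with finite limits, such as $\alg_k$, is ind-representable if and only if it preserves finite limits \cite[\S6.1]{KS06}.

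Hopf algebras are the abelian group objects both in $\Alg_k^{\op}$ and in $\Coalg_k$. Thus $H\in\Hopf_k$ determines an affine group $\Hom_{\Alg_k}(H,-)$ and a formal group $\Hom_{\Coalg_k}((-)^*,H)$, and we have $\AbSch_k^{\op}\simeq\Hopf_k\simeq\FGps_k$. Cartier duality interchanges the two groups of $H$ (cf.~\cite[\S I.5]{Fon77}). In these terms, we have to find a right adjoint to $\Hopf_k\to\Alg_k$ and a left adjoint to $\Hopf_k\to\Coalg_k$.

For $C\in\Coalg_k$ and $A\in\Alg_k$, the linear maps $C\to A$ form a commutative ring $\Hom(C,A)$ under convolution $*$. There are natural ring isomorphisms
\begin{equation}\label{eq:convolution}
A\seg R\cong\Hom(R^*,A)\ \text{ if } R\in\alg_k,\qquad
A\seg R\cong\Hom(A^*,R)\ \text{ if } A\in\alg_k.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:units}]
(1) The functor $R\mapsto A\seg R$ preserves finite limits, as does passage to units. So $U(A,-)$ restricts to a formal group on $\alg_k$. Let $H_A$ be its Hopf algebra. By \eqref{eq:convolution}, there is a natural group isomorphism
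\[
\Hom_{\Coalg_k}(C,H_A)\cong\Hom(C,A)^\times
\]
for finite-dimensional $C$, and hence, by passing to limits, for all $C$.

Let $H\in\Hopf_k$ have multiplication $m$, and let the coalgebra map $\phi\colon H\to H_A$ correspond to the unit $f\in\Hom(H,A)$. Then $\phi$ is a Hopf algebra map, that is, a homomorphism of group objects, if and only if $\phi m$ is the product of $\phi\otimes\epsilon$ and $\epsilon\otimes\phi$ in the group $\Hom_{\Coalg_k}(H\otimes H,H_A)$. In terms of $f$, this condition reads
\[
fm=(f\otimes\epsilon)*(\epsilon\otimes f),\qquad\text{that is,}\qquad f(xy)=f(x)f(y).
\]
For such a unit $f$, the element $f(1)$ is an invertible idempotent, so $f$ is an algebra map. Conversely, every algebra map $f$ is a unit, with inverse $fS$, where $S$ is the antipode. Therefore $\Hom_{\Hopf_k}(H,H_A)\cong\Hom_{\Alg_k}(H,A)$, naturally in $H$ and $A$.

(2) Let $C\in\Coalg_k$. The functor $R\mapsto\Hom(C,R)^\times$ on $\Alg_k$ classifies pairs $(f,g)$ of linear maps with $f*g=1$. It is thus represented by a quotient $H^C$ of the free graded-commutative algebra on $C\oplus C$, and $H^C$ is a Hopf algebra because the functor takes values in abelian groups.

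Let the algebra map $\phi\colon H^C\to H$ correspond to the unit $f\in\Hom(C,H)$, and let $i_1,i_2\colon H\to H\otimes H$ be the two inclusions. Then $\phi$ is a Hopf algebra map if and only if $\Delta\phi$ is the product of $i_1\phi$ and $i_2\phi$ in the group $\Hom_{\Alg_k}(H^C,H\otimes H)$. In terms of $f$, this reads
\[
\Delta f=(i_1f)*(i_2f)=(f\otimes f)\Delta .
\]
For such a unit $f$, the map $\epsilon f$ is an invertible idempotent of $\Hom(C,k)$, so it is the counit and $f$ is a coalgebra map. Conversely, every coalgebra map $f$ is a unit, with inverse $Sf$. Therefore $\Hom_{\Hopf_k}(H^C,H)\cong\Hom_{\Coalg_k}(C,H)$, naturally in $C$ and $H$. Finally, if $C=A^*$ with $A\in\alg_k$, then $H^C$ represents $U(A,-)$ by \eqref{eq:convolution}.
\end{proof}

\section{Graded Artin--Hasse coordinates}\label{sec:artinhasse}

Recall that the Artin--Hasse series
\[
E(t)=\exp\Bigl(\sum_{i\geq0}\frac{t^{p^i}}{p^i}\Bigr)=1+t+\cdots
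\]
has coefficients in $\Zp$ \cite[Ch.~V]{Ser59}. Let $B=\prod_{d\geq0}B_d$ be the completion of a graded $\Zp$-algebra that is commutative in the ungraded sense, and let $B_+=\prod_{d\geq1}B_d$. Define
\[
e\colon B_+\to1+B_+,\qquad e(x)=\prod_{d\geq1}E(x_d).
\]
The component of $e(x)$ in degree $d\geq 1$ is $x_d$ plus a polynomial in $x_1,\dots,x_{d-1}$. Hence $e$ is a bijection, natural in $B$.

Let $X_d$ and $Y_d$, for $d\geq1$, be commuting variables of degree $d$. Define recursively a \emph{polar monomial} of degree $d$ to be $X_d$, or $Y_d$, or, if $p\mid d$, a product of $p$ polar monomials of degree $d/p$.

\begin{lemma}\label{lemma:subtraction}
There is a sequence $D=(D_d)_{d\geq1}$, where $D_d$ is a $\Zp$-linear combination of polar monomials of degree $d$, such that
\[
e(x)\,e(y)^{-1}=e(D(x,y))
\]
for all $B$ as above and all $x,y\in B_+$.
\end{lemma}

\begin{proof}
In the completion of $\Zp[X_d,Y_d\mid d\geq1]$, put $D=e^{-1}\bigl(e(X)e(Y)^{-1}\bigr)$. The identity then holds in every $B$ by naturality. Taking logarithms over $\mathbf Q$ and comparing components of degree $d$, we get
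\[
D_d=\sum_{\substack{i\geq0\\ p^i\mid d}}\frac{X_{d/p^i}^{p^i}-Y_{d/p^i}^{p^i}}{p^i}
\;-\sum_{\substack{i\geq1\\ p^i\mid d}}\frac{D_{d/p^i}^{p^i}}{p^i}.
\]
Let $L_d$ be the $\mathbf Q$-span of the polar monomials of degree $d$. Since $z\in L_d$ implies $z^p\in L_{pd}$, induction on $d$ shows that $D_d\in L_d$. So every monomial occurring in $D_d$ is polar, and its coefficient lies in $\Zp$ by the definition of $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:extension}]
For each polar monomial, fix one way of building it from the variables by $p$-fold products. We can then evaluate $D$ in $(P\seg R)_+$, using $\mu$ for these products. This gives a binary operation $x\ominus y=D(x,y)$ on $(P\seg R)_+$, natural in $P$ and $R$.

If $P=\pol A$, Lemma~\ref{lemma:subtraction} says that $\ominus$ is the subtraction of the abelian group structure transported from $1+(A\seg R)_+$ along $e$. An arbitrary $P$ embeds in some $\pol A$ by definition, and the induced injection $(P\seg R)_+\to(A\seg R)_+$ preserves $\ominus$. A nonempty subset of a group that is closed under subtraction is a subgroup. Hence $\ominus$ is the subtraction of a unique abelian group structure on $(P\seg R)_+$. This structure is natural in $P$ and $R$ because $\ominus$ is.

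For a commutative, not necessarily unital ring $J$, let $Q(J)$ be the group of invertible elements in the monoid $J$ with the operation $a+b+ab$. This is functorial for all ring maps, unital or not. If $J$ has a unity, then $a\mapsto1+a$ is an isomorphism $Q(J)\to J^\times$. Now define
\[
\tilde U(P,R)=Q\bigl(N(P)\otimes R_0\bigr)\times(P\seg R)_+ .
\]
A unit of $A\seg R$ is uniquely the product of a unit of $A_0\otimes R_0$ and an element of $1+(A\seg R)_+$. By Lemma~\ref{lemma:degreezero}, the map $(a,x)\mapsto(1+a)\,e(x)$ is therefore a natural isomorphism $\tilde U(\pol A,R)\to U(A,R)$.

Since inverses are unique, we have, as sets,
\[
\tilde U(P,R)\cong\bigl\{(a,b)\in(N(P)\otimes R_0)^2\bigm| a+b+ab=0\bigr\}\times\prod_{d\geq1}P_d\otimes R_d .
\]
The right hand side preserves finite limits in $R$, so it restricts to a formal group on $\alg_k$. If $P$ is finite-dimensional, choose bases of $N(P)$ and of the $P_d$. The right hand side then becomes the set of solutions of a fixed system of polynomial equations in finitely many elements of $R$ of prescribed degrees, so it is representable.
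\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For $\AbSch_k$ and $\FGps_k$, the left adjoints exist by Thm.~\ref{thm:units}. In the first case, let $\tFr(P)$ be the Cartier dual of the formal group $\tilde U(P,-)|_{\alg_k}$. In the second case, where $P$ is finite-dimensional, let it be the Cartier dual of the affine group $\tilde U(P,-)$. In both cases, Lemma~\ref{lemma:extension} and Thm.~\ref{thm:units} give $\tFr\circ\pol\cong\Fr$.

It remains to treat $\AbSch_k^p$. For a formal group $\Gamma$, the subfunctor $\Gamma[p^\infty]$ of $p$-power torsion elements preserves finite limits, so it is a formal group. Every map from a $p$-power torsion formal group to $\Gamma$ lands in it. Hence $G\mapsto(G^*[p^\infty])^*$ is left adjoint to the inclusion $\AbSch_k^p\to\AbSch_k$. Composing $\Fr$ and $\tFr$ with this functor completes the proof.
\end{proof}

\section{Properties and examples}\label{sec:properties}

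In this section, $H_P$ denotes the Hopf algebra of $\tFr(P)\in\AbSch_k$, so that $\Hom_{\Coalg_k}(R^*,H_P)=\tilde U(P,R)$ for $R\in\alg_k$. The analog, in positive degrees, of a result of \cite[\S6]{Bau25} can be read off from the construction:

\begin{corollary}
If $P_0=0$, the coalgebra underlying $H_P$ is the cofree cocommutative coalgebra on the graded vector space $P$.
\end{corollary}

\begin{proof}
In this case, $\tilde U(P,R)=(P\seg R)_+=\Hom(R^*,P)$ as sets.
\end{proof}

\begin{example}
The multiplicative group $\mathbb G_m(A)=A_0^\times$ is not $p$-adic. Its extension in Cor.~\ref{cor:points} sends $P$ to the group of grouplike elements of $H_P$, which is $\tilde U(P,k)=Q(N(P))$. The additive group $\mathbb G_a(A)=A_0$ extends to the functor sending $P$ to the primitives of degree $0$ in $H_P$. These form the kernel of $\tilde U(P,k[t]/(t^2))\to\tilde U(P,k)$, where $|t|=0$, and this kernel is $N(P)$.
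\end{example}

\begin{remark}
Thm.~\ref{thm:main}, like \cite[Thm.~1.1]{Bau25}, asserts that $\tFr$ exists; it does not determine $\tFr$ on $p$-polar algebras that are not of the form $\pol A$. For odd $p$, our choice in degree $0$ differs from Bauer's, which extends $\mathbb G_a$ by $P_0$ rather than by $N(P)$. For instance, $N(P)=\Sym^{p-1}(P_0)$ if $\mu=0$. We have not reproved the finer properties of his extension, such as the computation of its Dieudonn\'e module. His application to the cohomology of $\Omega^n\Sigma^nX$ \cite[\S7]{Bau25} uses the factorization only through the statement of the theorem, so either choice serves there.
\end{remark}

\end{document}
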